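# A short proof of the Bogomolov property for torsion fields of elliptic curves at a supersingular place

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Plessis's theorem that the Weil height on $LK^{tv}(E_{\rm tors})$ and the Néron–Tate height on $E(LK^{tv}(E_{\rm tors}))$ are bounded away from zero outside torsion. One quadratic polynomial in a central Galois element maps the group of points onto a torsion-free Galois module, in which a single argument treats both heights. The only tool beyond the basic theory of heights, local fields and elliptic curves is the Lubin–Tate theorem. The proof also removes the hypotheses on the mod $p$ representation, improves the toric constant, and makes the elliptic constant explicit.

## 1. Introduction

Let $E$ be an elliptic curve over a number field $K$, and let $v$ be a place of $K$ above a prime $p$. Write $K^{tv}$ for the maximal extension of $K$ in which $v$ splits completely. For a Galois extension $L/K$, put $d_v(L)=[LK_v:K_v]$. Let $h$ be the absolute logarithmic Weil height, $\hat h$ the Néron–Tate height, and $\mu_\infty$ the group of roots of unity.

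**Theorem A** (Plessis [Pl, Theorem 1.6]). *Let $L/K$ be a finite Galois extension and put $d=d_v(L)$. Assume:*

- *(a) $E$ has supersingular reduction at $v$, and $j_E\not\equiv 0,1728 \pmod v$;*
- *(b) the image of $\mathrm{Gal}(L(E[p])/L)\to \mathrm{GL}_2(\mathbb F_p)$ contains $\mathrm{SL}_2(\mathbb F_p)$;*
- *(c) $p>\max\{3,2d\}$;*
- *(d) $e_v(K|\mathbb Q)=1$ and $f_v(K|\mathbb Q)\le 2$.*

*Then every $\alpha\in LK^{tv}(E_{\rm tors})^\times\setminus\mu_\infty$ satisfies*
$$h(\alpha)\ge \frac1{4^{p^2d}+1}\left(\frac{\log p}{d(40\sqrt2+2)[K:\mathbb Q]\,p^{2p^2d+2}}\right)^{2+\frac4{p^{p^2d/4}-2}}.$$
*If moreover $v$ is unramified in $L$ and the representation in (b) is surjective, then $\hat h$ is bounded below by a positive constant on the non-torsion points of $E(LK^{tv}(E_{\rm tors}))$.*

We prove a stronger statement. Fix a Weierstrass equation for $E$ over $K$ that is integral at $v$ and has good reduction there. Normalize $\hat h$ so that $\hat h-\frac12h\circ x$ is bounded, and fix $c\ge0$ such that
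$$\tfrac12h(x(P))\le \hat h(P)+c\qquad\text{for all } P\in E(\overline K)\setminus\{0\}.$$
Explicit values of $c$ are given in [Si2].

**Theorem B.** *Assume (a), (d) and $p\ge5$. Let $L/K$ be a Galois extension, possibly infinite, such that $d=d_v(L)$ is finite and prime to $p$. Put $\Omega=L(E_{\rm tors})$ and $X=d\,[K:\mathbb Q]\,p^6$. Then all $\alpha\in\Omega^\times\setminus\mu_\infty$ and all $P\in E(\Omega)\setminus E_{\rm tors}$ satisfy*
$$h(\alpha)\ge\frac1{30\,(2p)^{2d}X^2\log X},\qquad\qquad \hat h(P)\ge\frac{\exp(-2(c+1)X)}{4\,(2p)^{2d+2}}.$$

Section 7 checks that Theorem B implies Theorem A, including its constant. In Plessis's example, where $K=\mathbb Q$, $p=19$ and $d=1$, the lower bound $2.6\cdot10^{-2072}$ for $h$ improves to $5\cdot10^{-22}$.

### Previous work

Habegger [Ha] proved that both heights have positive lower bounds over $\mathbb Q(E_{\rm tors})$ when $E$ is defined over $\mathbb Q$. Frey made the toric bound explicit [F1] and extended it to $L(E_{\rm tors})$ for Galois extensions $L/\mathbb Q$ of finite exponent [F2]. Plessis's proof, the only proof of Theorem A that I know of, imports a long series of lemmas from these three papers.

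Sahu [Sa] applied Theorem A to every curve with infinitely many supersingular primes. Both he and Plessis point out that the method gives no explicit elliptic bound.

More abstract criteria for the Weil height are given in [AT], [CT] and [CPT]; see the survey [Te]. The criterion [CPT, Theorem 4.2] is qualitative and rests on Sen's theorem. It assumes a normal closure condition and a height bound at the bottom of the tower.

### What is new

The main simplification is Lemma 2. It gives a Galois-equivariant operator whose image is **torsion-free**. In that image, a nonzero difference of conjugates is automatically non-torsion. We therefore need no description of the torsion in the local layers, no inductive descent, and no treatment of differences that turn out to be torsion.

The other parts of the earlier proof are replaced as follows.

- Higher ramification groups are replaced by one subtraction in the formal group (Lemma 1).
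- The group theory in $\mathrm{GL}_2(\mathbb F_p)$ is replaced by a filtration for which the normal closure condition holds by construction (Lemma 3). This is why (b) is not needed.
- Archimedean equidistribution estimates, Dobrowolski's theorem and local Néron functions are replaced by two short height computations (Section 6).

Several ideas are borrowed. The distinction between small and large ramification goes back to Amoroso and Dvornicich [AD]. The use of Lubin–Tate theory, of Galois elements acting by scalars, and of the index of a centralizer is due to Habegger [Ha]. Amplifying a congruence by a power of $p$ is standard; see [ADZ, Lemma 2.1]. So is the use of determinants for algebraic numbers close to $1$; see [Am]. No result of these papers is used in the proof.

## 2. Notation and standard facts

Until Section 7 we assume the hypotheses of Theorem B. Fix an embedding $\overline K\subset\overline{\mathbb Q}_p$ inducing $v$, and let $\nu$ be the valuation with $\nu(p)=1$. Put $q=p^2$.

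Let $k$ be the unramified quadratic extension of $\mathbb Q_p$, with ring of integers $\mathcal O$, and let $W$ be the maximal unramified extension of $\mathbb Q_p$. By (d), $K_v\subset k\subset W$.

Put $G=\mathrm{Gal}(\Omega/K)$. We use the same letter for an element of $\mathrm{Gal}(\overline{\mathbb Q}_p/k)$ and for its image in $G$. Let $\rho$ denote the Galois action on the $p$-adic Tate module $T$ of $E$.

**(F1) The formal group** [Si1, Chapters IV and VII]. The parameter $t=-x/y$ identifies the kernel of reduction in $E(\overline{\mathbb Q}_p)$ with the points of the formal group $\hat E$. For $P,Q$ in this kernel,
$$\nu(t(P-Q))=\nu(t(P)-t(Q)),\qquad \nu(x(P))=-2\nu(t(P))\quad(P\neq0).$$
Reduction is injective on the torsion of order prime to $p$, so this torsion is defined over $W$.

**(F2) Frobenius** [Si1, II.2.12, III.10.1, V.3.1]. On the reduced curve $\tilde E/\mathbb F_q$, multiplication by $p$ is purely inseparable of degree $q$. It therefore differs from the $q$-power Frobenius by an automorphism, which is $\pm1$ by (a). So this Frobenius is multiplication by an integer $\pi=\pm p$. On $\hat E$ this gives
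$$[\pi](Z)=\pi Z+\cdots\in\mathcal O[[Z]],\qquad [\pi](Z)\equiv Z^q\pmod p. \tag{1}$$

**(F3) Lubin–Tate theory** [LT]. By (1), $\hat E$ is a Lubin–Tate group over $\mathcal O$. It contains $E[p^\infty]$, since $\tilde E$ has no point of order $p$. The Lubin–Tate theorem gives the following.

- $T$ is a free $\mathcal O$-module of rank one, and $\rho$ maps both $\mathrm{Gal}(\overline{\mathbb Q}_p/k)$ and $\mathrm{Gal}(\overline{\mathbb Q}_p/W)$ onto $\mathcal O^\times$.
- If $R$ has order $p^n$ with $n\ge1$, then $t(R)$ is a uniformizer of $W_n=W(E[p^n])$, and $\nu(t(R))=1/((q-1)q^{n-1})$.

For $n\ge1$ put
$$F_n=LW_n,\qquad e_n=[F_n:W_n],\qquad J_n=\mathrm{Gal}(\overline{\mathbb Q}_p/F_n).$$
The extension $F_n/W$ is finite, Galois and totally ramified. The degree $e_n$ divides $d$, so it is prime to $p$. The least positive value of $\nu$ on $F_1$ is $1/(e_1(q-1))$, which is at least
$$\varepsilon:=\frac1{dq}.$$

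## 3. A congruence

**Lemma 1.** *Let $n\ge2$. Then $\rho(J_{n-1})=1+p^{n-1}\mathcal O$, and*
$$\nu(\psi\gamma/\gamma-1)\ge 1/q\qquad\text{for all }\psi\in J_{n-1},\ \gamma\in F_n^\times.$$

*Proof.* By (F3), $\rho(J_{n-1})$ is a closed subgroup of the pro-$p$ group $1+p^{n-1}\mathcal O$, of index dividing $e_{n-1}$. So it is the whole group.

Let $R$ have order $p^n$ and put $\varpi=t(R)$. Since $\psi$ fixes $pR$, we have $\psi R-R\in E[p]$. By (F1) and (F3),
$$\nu(\psi\varpi/\varpi-1)=\nu(t(\psi R-R))-\nu(\varpi)\ge\frac1{q-1}-\frac1{q(q-1)}=\frac1q .$$

The residue field of $F_n$ is algebraically closed, so every unit of $F_n$ is an $e_n$-th power by Hensel's lemma. Hence $\varpi=u^{e_n}$ for some uniformizer $u$ of $F_n$. Put $\xi=\psi u/u$.

As $\psi^p$ fixes $F_n$, we have $\xi\cdot\psi\xi\cdots\psi^{p-1}\xi=1$. As $\psi$ acts trivially on the residue field, $\xi^p$ reduces to $1$, and so does $\xi$. Thus $1+\xi+\dots+\xi^{e_n-1}$ is a unit, and
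$$\nu(\xi-1)=\nu(\xi^{e_n}-1)=\nu(\psi\varpi/\varpi-1)\ge1/q.$$

The elements $\gamma$ satisfying the required inequality form a group, which we have shown contains $u$. It also contains every unit $\gamma$. Indeed, $\gamma$ is a polynomial in $u$ over the integers of $W$, so $\psi u-u$ divides $\psi\gamma-\gamma$. The group is therefore $F_n^\times$. ∎

## 4. A torsion-free Galois module

We treat $A=\mathbb G_m$ and $A=E$ together, writing $A(\Omega)$ additively as a $\mathbb Z[G]$-module. Define $\|\cdot\|$, a function $\delta$ with values in $[0,\infty]$, and integers $a,b$ as follows.

- For $A=\mathbb G_m$, put $\|\alpha\|=h(\alpha)$ and $(a,b)=(4^d,q^d)$. Put $\delta(\alpha)=\nu(\alpha-1)$ if $\nu(\alpha)=0$, and $\delta(\alpha)=|\nu(\alpha)|$ otherwise.
- For $A=E$, put $\|P\|=\hat h(P)^{1/2}$ and $(a,b)=(2^d,\pi^d)$. Put $\delta(P)=\nu(t(P))$ if $P$ reduces to $0$, and $\delta(P)=0$ otherwise.

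In both cases $\|\cdot\|$ is $G$-invariant and vanishes exactly on torsion. It satisfies the triangle inequality, and $\|mP\|=|m|\,\|P\|$ for $m\in\mathbb Z$.

**Lemma 2.** *There is a central element $z\in G$ such that $\theta=(z-a)(z-b)$ and the $G$-module $M=\theta A(\Omega)$ have the following properties.*

1. *$\|P\|\le\|\theta P\|\le(1+|a|)(1+|b|)\|P\|$ for all $P\in A(\Omega)$.*
2. *$M$ is torsion-free.*
3. *$\delta(R)>0$ for all $R\in M$.*

*Proof.* Choose $z_0\in\mathrm{Gal}(\overline{\mathbb Q}_p/k)$ inducing the $q$-power map on the residue field. By (F3) we may multiply it by an element of inertia so that $\rho(z_0)=2$. Put $z=z_0^d$. Then $z$ fixes $L$, because $LK_v/K_v$ is Galois of degree $d$.

For both choices of $A$, the element $z$ acts as $a$ on the $p$-power torsion. For $\mathbb G_m$ this follows from the Weil pairing. It acts as $b$ on the reduction $\overline{\mathbb F}_p^\times$ or $\tilde E(\overline{\mathbb F}_p)$, by (F2) in the second case. Hence it acts as $b$ on the torsion of order prime to $p$.

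In particular, $z$ is trivial on $L$ and acts by a scalar on each primary part of $E_{\rm tors}$. So $z$ is central in $G$, and $M$ is stable under $G$.

1. For $m\in\mathbb Z$, the triangle inequality gives
$$(|m|-1)\|P\|\le\|(z-m)P\|\le(|m|+1)\|P\|.$$
Apply this with $m=a$ and $m=b$, noting that $|a|,|b|\ge2$.

2. If $\theta P$ is torsion, then $P$ is torsion by part 1. But $z-a$ kills the $p$-power torsion and $z-b$ kills the prime-to-$p$ torsion. So $\theta P=0$.

3. Every element of $M$ has the form $(z-b)P$. For $A=E$, such a point reduces to $0$. For $A=\mathbb G_m$, the element $z(\alpha)/\alpha^b$ reduces to $1$ if $\nu(\alpha)=0$. Otherwise it has valuation $(1-b)\nu(\alpha)\ne0$. ∎

## 5. A point with many conjugates satisfying a congruence

View $\mathcal O$ as a subring of $\mathrm{End}_{\mathbb Z_p}(T)$, and put
$$\Lambda=\sum_{g\in G}\rho(g)\,\mathcal O\,\rho(g)^{-1}.$$
This is a free $\mathbb Z_p$-module of rank at most $4$, stable under conjugation by $\rho(G)$.

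**Lemma 3.** *$\Lambda$ is a ring.*

*Proof.* Identify $T$ with $\mathcal O$, and let $\iota$ be the nontrivial automorphism of $k/\mathbb Q_p$. Since $k/\mathbb Q_p$ is unramified, $\mathrm{End}_{\mathbb Z_p}(T)=\mathcal O\oplus\mathcal O\iota$. As $\Lambda\supset\mathcal O$, we have $\Lambda=\mathcal O\oplus\mathfrak a\iota$ for some $\mathbb Z_p$-submodule $\mathfrak a\subset\mathcal O$.

Let $\zeta\in\mathcal O^\times\subset\rho(G)$ have order $q-1$. Conjugation by $\zeta$ multiplies $\mathcal O\iota$ by $\zeta^{1-p}$. This root of unity has order $p+1$, so its reduction is not in $\mathbb F_p$, and $\mathbb Z_p[\zeta^{1-p}]=\mathcal O$. Hence $\mathfrak a$ is an ideal of $\mathcal O$. Since $\iota\mathcal O=\mathcal O\iota$ and $\iota^2=1$, the lemma follows. ∎

For $n\ge1$, let $H_n$ be the set of $g\in G$ that fix $L$, fix the prime-to-$p$ torsion of $E$, and satisfy $\rho(g)\in1+p^n\Lambda$. By Lemma 3, $H_n$ is a normal subgroup of $G$. It contains the image of $J_n$.

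For $n\ge2$, the map $g\mapsto(\rho(g)-1)/p^{n-1}$ induces an injective homomorphism $H_{n-1}/H_n\to\Lambda/p\Lambda$ that respects conjugation by $G$. By Lemma 1 it sends $J_{n-1}$ onto the image of $\mathcal O$. The definition of $\Lambda$ now shows that
$$H_{n-1}/H_n\ \text{ has order at most } p^4 \text{ and is generated by the } G\text{-conjugates of } J_{n-1}. \tag{2}$$

**Proposition 4.** *Let $P\in A(\Omega)$ be non-torsion. There is a non-torsion $Q\in A(\Omega)$ with*
$$\|Q\|\le2(1+|a|)(1+|b|)\|P\|$$
*such that $\delta\ge\varepsilon$ on a proportion at least $p^{-4}$ of the orbit $GQ$.*

*Proof.* Put $R=\theta P$, a non-torsion element of $M$. It is defined over some $L(E[m])$, so it is fixed by $H_n$ for large $n$. Take the least such $n\ge1$. Since $H_n$ is normal, every conjugate of $R$ is fixed by $H_n$, and hence lies in $A(F_n)$.

Suppose $n=1$. For every $g\in G$, the number $\delta(gR)$ is positive by Lemma 2 and lies in $\nu(F_1^\times)$. So it is at least $\varepsilon$, and we take $Q=R$.

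Suppose $n\ge2$. Then $H_{n-1}$ does not fix $R$. By (2), after replacing $R$ by a conjugate, there is $\psi\in J_{n-1}$ with $\psi R\neq R$. Put
$$Q=\psi R-R.$$
This is a nonzero element of $M$, so it is non-torsion. Also $\|Q\|\le2\|R\|$.

Let $C\subset G$ be the stabilizer, under conjugation, of the class of $\psi$ in $H_{n-1}/H_n$. By (2) we have $[G:C]\le p^4$, so $\#(CQ)\ge p^{-4}\#(GQ)$. For $g\in C$ we have $gQ=\psi(gR)-gR$. We claim that $\delta(gQ)\ge1/q\ge\varepsilon$.

For $A=\mathbb G_m$, this is Lemma 1 with $\gamma=gR$. For $A=E$, the point $gR$ reduces to $0$ by Lemma 2. With $\gamma=t(gR)$, (F1) and Lemma 1 give $\delta(gQ)=\nu(\psi\gamma-\gamma)\ge1/q$. ∎

## 6. Proof of Theorem B

Let $P\in A(\Omega)$ be non-torsion, take $Q$ from Proposition 4, and put $N=[K(Q):\mathbb Q]$. Let $S$ be the set of $K$-embeddings $\sigma:K(Q)\to\overline{\mathbb Q}_p$ with $\delta(\sigma Q)\ge\varepsilon$. The proposition gives
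$$\frac{\varepsilon\,\#S}{N}\ge\frac{\varepsilon}{p^4[K:\mathbb Q]}=\frac1X. \tag{3}$$

For $\gamma\in K(Q)^\times$, the height and the product formula read
$$h(\gamma)=\frac1N\sum_\sigma\log\max\{1,|\sigma\gamma|\},\qquad \sum_\sigma\log|\sigma\gamma|=0,$$
where $\sigma$ runs over all embeddings of $K(Q)$ into $\mathbb C$ and into the fields $\overline{\mathbb Q}_l$, $l$ prime.

### The elliptic case

If a point $R$ has $\delta(R)\ge\varepsilon$, then (1) gives
$$\delta(\pi R)\ge\min\{\delta(R)+1,\ q\,\delta(R)\}\ge\delta(R)+\varepsilon.$$
So $\delta(\pi^r\sigma Q)\ge r\varepsilon$ for all $\sigma\in S$ and $r\ge1$. By (F1) and (3),
$$p^{2r}\hat h(Q)+c\ \ge\ \tfrac12h(x(\pi^rQ))\ \ge\ \frac{r\log p}X .$$
Take $r=\lceil(c+1)X/\log p\rceil$. Then
$$\hat h(Q)\ge p^{-2r}\ge p^{-2}\exp(-2(c+1)X).$$
The bound for $\hat h(P)$ follows, since
$$\hat h(Q)\le4(1+2^d)^2(1+p^d)^2\,\hat h(P)\le16(2p)^{2d}\,\hat h(P).$$

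### The toric case

Write $\alpha$ for $P$ and $\beta$ for $Q$. Let $S_1$ be the set of $\sigma\in S$ with $\nu(\sigma\beta)=0$, and let $S_0=S\setminus S_1$. Put $\lambda_i=\varepsilon\,\#S_i\,(\log p)/N$. By (3) and the definition of the height,
$$\lambda_0+\lambda_1\ge 1/X,\qquad \lambda_0\le h(\beta)+h(\beta^{-1})=2h(\beta).$$

To bound $\lambda_1$, take an integer $r\ge1$, put $s=r(r+1)/2$, and consider the Vandermonde determinant
$$\Delta=\det(\beta^{ij})_{0\le i,j\le r}=\prod_{0\le i<j\le r}(\beta^j-\beta^i).$$
It is nonzero because $\beta\notin\mu_\infty$. We bound it at each embedding $\sigma$.

- If $\sigma$ is non-archimedean, the entries of row $i$ have absolute value at most $\max\{1,|\sigma\beta|\}^{ri}$. So $|\sigma\Delta|\le\max\{1,|\sigma\beta|\}^{rs}$.
- If $\sigma$ is complex, Hadamard's inequality gives the same bound multiplied by $(r+1)^{(r+1)/2}$.
- If $\sigma\in S_1$, each of the $s$ factors is divisible by $\sigma\beta-1$. So we have the better bound $|\sigma\Delta|\le p^{-s\varepsilon}$.

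The product formula yields $s\lambda_1\le\frac{r+1}2\log(r+1)+rs\,h(\beta)$. Dividing by $s$ and adding the bound for $\lambda_0$, we get
$$\frac1X\le\frac{\log(r+1)}r+(r+2)\,h(\beta).$$

Take $r=\lceil4X\log X\rceil$. Since $X\ge5^6$, we have $r+2\le5X\log X\le X^2$. The first term on the right is then at most $1/(2X)$, so
$$h(\beta)\ge\frac1{10X^2\log X}.$$
Finally, $h(\beta)\le2(1+4^d)(1+p^{2d})\,h(\alpha)\le3(2p)^{2d}h(\alpha)$. This proves Theorem B. ∎

## 7. Proof of Theorem A

Assume the hypotheses of Theorem A. The extension $LK^{tv}/K$ is Galois, and it has local degree $d$ at $v$ because $K^{tv}\subset K_v$. By (c), $p\ge5$ and $p\nmid d$. So Theorem B applies with $LK^{tv}$ in place of $L$. This gives the elliptic assertion.

It remains to compare the toric constants. Put $B=p^{p^2d}$, so that $B\ge p^{25d}\ge30(2p)^{2d}$. The lower bound in Theorem A is smaller than $Y^{-2-\eta}$, where
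$$\eta=\frac4{B^{1/4}-2}\ge\frac1B,\qquad Y=\frac{(40\sqrt2+2)\,XB^2}{p^4\log p}\ge XB.$$
Since $X^\eta\ge\eta\log X$,
$$Y^{2+\eta}\ge B^2X^2X^\eta\ge BX^2\log X\ge30(2p)^{2d}X^2\log X.$$
So the lower bound of Theorem B exceeds that of Theorem A. ∎
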